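\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Rotational Symmetry]{A Short Proof of Rotational Symmetry for Mean Curvature Flows Coming Out of a Double Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of L.~Chen's theorem that a smooth mean curvature flow starting from a round double cone consists of hypersurfaces of revolution. The moving plane method is replaced by one application of the weak maximum principle to a signed distance.
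\end{abstract}

\maketitle

\section{Introduction}

A mean curvature flow (MCF) is a family of properly embedded hypersurfaces $\Sigma_t\subset\R^{n+1}$ whose normal velocity is the mean curvature vector $H_{\Sigma_t}$. Let $n\ge2$ and write $x=(x_1,x')\in\R\times\R^n$. We consider flows whose initial datum is the rotationally symmetric double cone
\begin{equation}\label{cone}
\cC=\{|x'|=r(x_1)\},\qquad
r(x_1)=\begin{cases}|x_1|/\sqrt{m_1},&x_1\ge0,\\ |x_1|/\sqrt{m_2},&x_1<0,\end{cases}
\end{equation}
where $m_1,m_2>0$. Such a cone can have several evolutions \cite{AIC}, so their symmetry cannot be deduced from uniqueness. Our purpose is to give a simpler proof of the following result.

\begin{thm}[Chen \cite{Chen1}]\label{main}
Let $\cC$ be the cone \eqref{cone}, and let $\{\Sigma_t\}_{t\in(0,T]}$ be a smooth MCF such that $\cH^n\llcorner\Sigma_t\to\cH^n\llcorner\cC$ as Radon measures when $t\to0^+$. Then every $\Sigma_t$ is invariant under the group $O(n)$ acting on $x'$.
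\end{thm}

\begin{rem}
As in \cite{Chen1}, nothing is assumed about the curvature, area growth, entropy or topology of the flow.
\end{rem}

A self-expander is a hypersurface $\Sigma$ for which $\{\sqrt t\,\Sigma\}_{t>0}$ is a MCF. Applying the theorem to this flow gives:

\begin{cor}[\cite{Chen1}]
Every smooth self-expander asymptotic to $\cC$ is a hypersurface of revolution about the $x_1$-axis.
\end{cor}

The corollary was first proved for mean convex expanders by Fong--McGrath \cite{FM}, and for weakly stable ones by Bernstein--Wang \cite{BW}. Symmetry of the cone alone would not suffice: Shao--Zou \cite{SZ} found expanders of unbounded genus asymptotic to one rotationally symmetric cone. In \cite{Chen2}, Chen extended Theorem~\ref{main} past singular times for a class of Brakke flows with entropy below two, using the methods of \cite{CHHW}. We do not treat singular flows here.

The earlier proofs known to us, those of \cite{Chen1,Chen2}, use Alexandrov's moving planes. Pseudolocality for Brakke flows and Schauder theory first give $C^{2,\alpha}$ asymptotics. A plane is then brought in from infinity by an open-and-closed argument. One has to keep the part of the flow beyond the plane graphical, and to exclude interior and boundary contact by the strong maximum principle and the Hopf lemma. This is delicate at infinity, because $\cC$ meets each plane in a noncompact set, at an angle tending to $\pi/2$.

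We instead fix one plane, parallel to the axis and not containing it. For $p\in\Sigma_t$ beyond the plane, let $u$ be the signed distance from the mirror image of $p$ to $\Sigma_t$. A blow-up shows that $u\le o(\sqrt t)$, both at spatial infinity and as $t\to0$. A pointwise computation shows that, for $\Lambda$ large and $\delta>0$ small, $u$ cannot reach $\delta\sqrt t\,e^{\Lambda t}$ for a first time. Hence $u\le0$, and this already implies the theorem. The computation takes place where $u>0$, whereas $u=0$ on the plane, so there is no boundary case and the contact angle plays no role. We need no continuity argument in the plane, graphicality over it, strong maximum principle, Hopf lemma, or estimates up to the initial time. The results we quote are the monotonicity formula and the local regularity theorem, both for smooth flows only.

The ingredients have precedents. The family of planes is the one used in \cite{Chen1}. That a reflection inequality across a fixed plane persists along a compact flow is due to Chow--Gulliver \cite{CG}. The equation for the signed distance is classical \cite{ES}. Comparing two flows at distance $o(\sqrt t)$ when $t|A|^2$ is small is in the spirit of the separation estimate of Hershkovits \cite{Her} and of the barriers of Chodosh--Daniels-Holgate--Schulze \cite{CDS}. Our blow-up is an elementary version of the argument behind pseudolocality \cite{INS}.

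\section{Preliminaries}

\subsection{Notations}
As in \cite{Chen1}, the track $\cM=\{(p,t):p\in\Sigma_t\}$ of a smooth MCF is a smooth, properly embedded hypersurface of $\R^{n+1}\times(0,T]$, transverse to the time slices. The second fundamental form of $\Sigma_t$ is $A$. The symbols $\nabla$ and $\Delta$ refer to $\R^{n+1}$, and $\nabla_{\Sigma_t}$ and $\Delta_{\Sigma_t}$ to $\Sigma_t$. We put
\[
h(x)=|x'|-r(x_1),\qquad D(p)=\{x: x_1=p_1,\ |x'|\le|p'|\}.
\]
Thus $h$ is a Lipschitz function with zero set $\cC$, and $D(p)$ is the disc spanned by the $O(n)$-orbit of $p$. The Gaussian areas of a hypersurface $S$ are
\[
F_{x,\tau}(S)=\int_S\Phi_{x,\tau}\,d\cH^n,\qquad
\Phi_{x,\tau}(z)=(4\pi\tau)^{-n/2}e^{-|z-x|^2/4\tau}.
\]

\subsection{Monotonicity and Local Regularity for MCF}
Short proofs of the next two theorems can also be found in \cite[Section 2]{Has}.

\begin{thm}[Huisken \cite{Hui}, localized by Ecker \cite{Eck}]\label{mono}
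For a smooth MCF and any $x\in\R^{n+1}$ and $t_0,\rho>0$, the integral
\[
\int_{\Sigma_t}\Big(1-\frac{|z-x|^2+2n(t-t_0)}{\rho^2}\Big)_+^3\,\Phi_{x,t_0-t}(z)\,d\cH^n(z)
\]
is nonincreasing in $t$ for $t<t_0$.
\end{thm}

\begin{thm}[White \cite{Whi}]\label{white}
There are $\varepsilon_0,C_0>0$, depending only on $n$, with the following property. Let $\{\Sigma_t\}_{t\in(0,1]}$ be a smooth MCF and $p\in\Sigma_1$. Suppose that $F_{x,\tau}(\Sigma_t)\le1+\varepsilon_0$ whenever $|x-p|\le1$, $t,\tau>0$ and $\frac12\le t+\tau\le1$. Then $|A|+|\nabla_{\Sigma_1}A|\le C_0$ at $p$.
\end{thm}

As usual, the derivative bound comes from the curvature bound in a parabolic ball and the interior estimates of \cite{EH}.

\subsection{The Signed Distance}\label{signed}
Since $\R^{n+1}\times(0,T]$ is simply connected, every loop transverse to $\cM$ crosses it an even number of times. So the complement of $\cM$ carries a locally constant sign which changes across $\cM$, unique up to overall reversal. Let $d(x,t)=\pm\dist(x,\Sigma_t)$, with this sign. We only use $d$ at times when $\Sigma_t\ne\emptyset$. It is continuous in $(x,t)$ and $1$-Lipschitz in $x$, and $\Sigma_t$ is the boundary of
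\[
K_t=\{x:d(x,t)\le0\}.
\]

\begin{lem}\label{distance}
Suppose that $x$ has a unique nearest point $q\in\Sigma_t$ and that $|d(x,t)|\,|A(q)|\le\frac12$. Then $d$ is smooth near $(x,t)$, and at $(x,t)$
\[
|\partial_td-\Delta d|\le2|A(q)|^2\,|d|.
\]
\end{lem}

\begin{proof}
Let $\nu$ be the unit normal pointing into $\{d>0\}$. Points close to $(x,t)$ have their nearest points close to $q$, so smoothness follows from the inverse function theorem applied to the map $(y,t,\sigma)\mapsto(y+\sigma\nu(y,t),t)$ on $\cM\times\R$. Let $\kappa_j$ be the eigenvalues of $\nabla_{\Sigma_t}\nu$ at $q$. Then $\partial_td=-H_{\Sigma_t}(q)\cdot\nu=\sum\kappa_j$ and $\Delta d=\sum\kappa_j/(1+\kappa_jd)$. The difference is $d\sum\kappa_j^2/(1+\kappa_jd)$.
\end{proof}

By the tubular neighborhood theorem, the hypotheses of the lemma hold throughout some neighborhood of $\cM$.

\subsection{Asymptotically Conical Mean Curvature Flow}
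From now on $\{\Sigma_t\}$ is as in Theorem~\ref{main}. Call a sequence $(p_i,t_i)$ in $\R^{n+1}\times(0,T]$ \emph{remote} if $|(p_i)_1|/\sqrt{t_i}\to\infty$. This lets us treat spatial infinity and the initial time together.

\begin{prop}\label{flat}
\textup{(a)} There is $L>0$ such that $|h|\le L\sqrt t$ on $\Sigma_t$ for all $t$.

\textup{(b)} If $(p_i,t_i)\in\cM$ is remote, then $h(p_i)/\sqrt{t_i}\to0$. Along a subsequence, $\nabla h(p_i)\to\xi\ne0$ and $(\Sigma_{t_i}-p_i)/\sqrt{t_i}$ converges to the hyperplane $\xi^\perp$ in $C^2_{\mathrm{loc}}$, with multiplicity one.
\end{prop}

\begin{proof}
Apply Theorem~\ref{mono} with $t_0=t+\tau$ between the times $t'<t$. Let $t'\to0$, using the convergence of measures, and then let $\rho\to\infty$. This gives
\begin{equation}\label{upper}
F_{x,\tau}(\Sigma_t)\le F_{x,t+\tau}(\cC).
\end{equation}
Letting $\tau\to0$ we obtain
\begin{equation}\label{lower}
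1\le F_{p,t}(\cC)\qquad\text{for }p\in\Sigma_t.
\end{equation}

(a) The cone is a union of two Lipschitz graphs, so its area in any ball of radius $\rho$ is at most $C\rho^n$. Its Gaussian areas are therefore uniformly bounded. Since
\[
1\le F_{p,t}(\cC)\le2^{n/2}e^{-\dist(p,\cC)^2/8t}F_{p,2t}(\cC),
\]
the ratio $\dist(p,\cC)/\sqrt t$ is bounded on $\cM$, and hence so is $|h(p)|/\sqrt t$.

(b) Put $\Sigma^i=(\Sigma_{t_i}-p_i)/\sqrt{t_i}$ and $\cC^i=(\cC-p_i)/\sqrt{t_i}$. Then $\cC^i$ is the zero set of $h_i(z)=h(p_i+\sqrt{t_i}\,z)/\sqrt{t_i}$. By (a), $|h_i(0)|\le L$ and $|p_i'|/\sqrt{t_i}\to\infty$, so $\nabla^2h_i\to0$ locally uniformly. Along a subsequence, $h_i$ thus converges in $C^2_{\mathrm{loc}}$ to an affine function $c+\xi\cdot z$, where $\xi=\lim\nabla h(p_i)$ and $|\xi|\ge1$. Let $P$ be its zero set. The area bound controls the Gaussian tails, so
\begin{equation}\label{limit}
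F_{x,\tau}(\cC^i)\to F_{x,\tau}(P)=e^{-\dist(x,P)^2/4\tau}\le1
\end{equation}
locally uniformly in $(x,\tau)\in\R^{n+1}\times(0,\infty)$.

By \eqref{lower} and \eqref{limit}, every limit of points of the $\Sigma^i$ lies in $P$. In particular $0\in P$, that is, $c=0$. As we could have started from any subsequence, $h(p_i)/\sqrt{t_i}\to0$.

By \eqref{upper} and \eqref{limit}, Theorem~\ref{white} applies to the rescaled flows. So on any fixed ball, the curvature of $\Sigma^i$ and its first derivative are bounded by $C_0$ for large $i$. Since $\Sigma^i$ lies in ever thinner slabs about $P$, its part near any fixed disc $B\subset P$ centered at $0$ is a union of disjoint graphs over $B$, which tend to zero in $C^2$. There is at least one graph, as $0\in\Sigma^i$. If $B$ is so large that $F_{0,1}(B)>\frac12$, there is eventually only one, because $F_{0,1}(\Sigma^i)\le F_{0,2}(\cC^i)\to1$.
\end{proof}

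\section{Rotational Symmetry}

The spacetime region $\{h>L\sqrt t\}$ misses $\cM$, and it is connected because $n\ge2$. We choose the sign in Section~\ref{signed} so that
\begin{equation}\label{sign}
d(x,t)>0\qquad\text{whenever }h(x)>L\sqrt t.
\end{equation}
We first restate Proposition~\ref{flat} in terms of $d$.

\begin{lem}\label{far}
\textup{(a)} For every $\delta>0$ there is $R$ such that $d(\cdot,t)<\delta\sqrt t$ on $D(p)$ whenever $p\in\Sigma_t$ and $|p_1|>R\sqrt t$.

\textup{(b)} There is $R_0$ such that, if $|x_1|>R_0\sqrt t$ and $|d(x,t)|\le\sqrt t$, then $d$ is smooth near $(x,t)$ and $|\partial_td-\Delta d|\le|d|/(2t)$ at $(x,t)$.
\end{lem}

\begin{proof}
If either statement failed, there would be a remote sequence of counterexamples. So it suffices to verify each conclusion along a subsequence of an arbitrary remote sequence. Below, $i$ is always large.

(a) Let $(p_i,t_i)\in\cM$ be remote, and pass to the subsequence of Proposition~\ref{flat}(b). Put
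\[
\theta_i=(0,p_i'/|p_i'|),\qquad a_i=p_i-\tfrac\delta2\sqrt{t_i}\,\theta_i,\qquad b_i=p_i+2L\sqrt{t_i}\,\theta_i.
\]
By the same proposition, $h=o(\sqrt{t_i})$ uniformly on $\Sigma_{t_i}\cap\{x_1=(p_i)_1\}$. Hence the disc $D(a_i)$ misses $\Sigma_{t_i}$, and $d(b_i,t_i)>0$ by \eqref{sign}. Since $\nabla h(p_i)\cdot\theta_i=1$, the directions $\theta_i$ are uniformly transverse to $\xi^\perp$. So the segment $[a_i,b_i]$ meets $\Sigma_{t_i}$ only at $p_i$, and does so transversally. Thus $d(\cdot,t_i)$ is negative at $a_i$, and therefore on all of $D(a_i)$. Being $1$-Lipschitz, it is at most $\frac\delta2\sqrt{t_i}$ on $D(p_i)$.

(b) Let $(y_i,t_i)$ be remote with $|d(y_i,t_i)|\le\sqrt{t_i}$, and let $p_i\in\Sigma_{t_i}$ be a nearest point to $y_i$. Then $(p_i,t_i)$ is remote. After rescaling as in Proposition~\ref{flat}(b), all nearest points lie within distance $2$ of the origin, hence on a single graph over a fixed disc whose $C^2$ norm tends to zero. The squared distance to the rescaled $y_i$ is a strictly convex function on that disc, so the nearest point is unique. Moreover $t_i|A(p_i)|^2\to0$. Now apply Lemma~\ref{distance}.
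\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a unit vector $e$ orthogonal to the $x_1$-axis and a number $s>0$. Let $x^*=x-2(x\cdot e-s)e$ be the reflection across $\{x\cdot e=s\}$, and define
\[
u(p,t)=d(p^*,t)\qquad\text{on}\qquad\cN=\{(p,t)\in\cM:p\cdot e\ge s\}.
\]
We claim that $u\le0$.

We begin with two observations. First, $p^*\in D(p)$ on $\cN$, because $p_1^*=p_1$ and $|p^*|^2=|p|^2-4s(p\cdot e-s)$. Second, each set
\[
\cN_R=\cN\cap\{|p_1|\le R\sqrt t\}
\]
is compact. Indeed, on it $s\le|p'|\le r(p_1)+L\sqrt t\le C_R\sqrt t$, so $p$ is bounded and $t$ is bounded away from $0$. This is how $s>0$ keeps us away from the vertex.

Next, there are $\eta\in(0,1]$ and $\Lambda>0$ such that, if $(p,t)\in\cN$ and $0<u(p,t)\le\eta\sqrt t$, then $d$ is smooth near $(p^*,t)$ and
\begin{equation}\label{sub}
(\partial_td-\Delta d)(p^*,t)<\Big(\frac1{2t}+\Lambda\Big)u(p,t).
\end{equation}
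Outside $\cN_{R_0}$ this is Lemma~\ref{far}(b). On the compact set $\cN_{R_0}$ it follows from Lemma~\ref{distance}: for small $\eta$ the points $(p^*,t)$ in question lie in the neighborhood of $\cM$ where that lemma applies, and $|A|$ is bounded at their nearest points.

Suppose now that $v=u/(\sqrt t\,e^{\Lambda t})$ is positive somewhere. Choose $\delta>0$ with $\delta<\sup v$ and $\delta e^{\Lambda T}\le\eta$. By Lemma~\ref{far}(a), the nonempty closed subset $\{v\ge\delta\}$ of $\cN$ lies in some $\cN_R$. It is therefore compact, and contains a point $(p,t)$ of least time $t>0$. Since $u$ vanishes on the plane, we have $p\cdot e>s$, so $\cN$ contains a neighborhood of $(p,t)$ in $\cM$. At earlier times $v<\delta$. Hence $v(p,t)=\delta$, the function $v(\cdot,t)$ has a local maximum at $p$, and $\frac{d}{dt}v\ge0$ there, where $\frac d{dt}$ follows the normal motion. In terms of $u$, at $(p,t)$ we have
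\begin{equation}\label{super}
0<u\le\eta\sqrt t,\qquad\nabla_{\Sigma_t}u=0,\qquad
\Big(\frac d{dt}-\Delta_{\Sigma_t}\Big)u\ge\Big(\frac1{2t}+\Lambda\Big)u.
\end{equation}
On the other hand, $u$ is the restriction of the ambient function $w(x,t)=d(x^*,t)$, so the MCF equation gives
\[
\Big(\frac d{dt}-\Delta_{\Sigma_t}\Big)u=\partial_tw-\Delta w+\nabla^2w(\nu,\nu).
\]
Near $(p,t)$ we have $|\nabla w|=1$, and thus $\nabla^2w(\nabla w,\cdot)=0$. At $(p,t)$ we have $\nabla w=\pm\nu$, since $\nabla_{\Sigma_t}u=0$. So the last term vanishes, and the right side equals $(\partial_td-\Delta d)(p^*,t)$. Then \eqref{super} contradicts \eqref{sub}, which proves the claim.

To finish, let $p\in\Sigma_t$, and let $q\in D(p)$ satisfy $|q'|<|p'|$. For
\[
e=\frac{p-q}{|p-q|},\qquad s=\frac{|p|^2-|q|^2}{2|p-q|}>0
\]
we have $p\cdot e>s$ and $p^*=q$, so $q\in K_t$ by the claim. As $K_t$ is closed and contains $p$, it follows that $D(p)\subset K_t$. Conversely, let $x\in K_t$. By \eqref{sign}, a ray from $x$ pointing orthogonally away from the axis meets $\Sigma_t$ at some point $p$, and then $x\in D(p)$. Therefore
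\[
K_t=\bigcup_{p\in\Sigma_t}D(p).
\]
This set is $O(n)$-invariant, and so is its boundary $\Sigma_t$.
\end{proof}

\begin{rem}
The proof also shows that each nonempty slice $K_t\cap\{x_1=c\}$ is a single round disc, possibly of radius zero. The initial condition entered only through the inequality \eqref{upper}.
\end{rem}

\end{document}
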